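\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}{\partial_n}

\begin{document}

\title[A short proof of acoustic near-cloaking]{A short proof of the
near-cloaking estimates in acoustic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{2020 Mathematics Subject Classification.} 35J05, 35P25, 35R30}
\keywords{Acoustic scattering, approximate cloaking, transformation optics,
lossy layer, energy estimates}

\begin{abstract}
H.~Liu proved that a regularized transformation cloak with a general lossy
layer has a small scattering amplitude, with explicit rates that are uniform
in the cloaked medium. We give a short and elementary proof of his estimates,
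for passive and active contents, in all dimensions and for the whole range of
layer parameters. The proof takes the real and imaginary parts of one flux
identity and inserts the result into Green's formula. It needs no auxiliary
boundary value problem, no boundary integral equation and no smoothness of
the lossy layer.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the scattering of a time-harmonic acoustic wave
by an approximate cloak. Fix $\omega>0$ and $N\geq2$. Let $D\subset\R^N$ be a
bounded convex domain with $0\in D$, and write $D_t=tD$ for $t>0$. Let
$\Omega$ be a bounded domain with $\overline D\subset\Omega\subset B_R$, where
$B_R=\{|x|<R\}$. The incident wave $u^i$ is an entire solution of the
Helmholtz equation $\Delta u^i+\omega^2u^i=0$, and the total wave
$U\in H^1_{loc}(\R^N)$ is a weak solution of
\begin{equation}\label{eq:phys}
\begin{cases}
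\nabla\cdot(\sigma\nabla U)+\omega^2qU=f\qquad\text{in }\R^N,\\
(\partial_{|x|}-i\omega)(U-u^i)=o(|x|^{-(N-1)/2})
\qquad\text{as }|x|\to\infty.
\end{cases}
\end{equation}
The source $f\in L^2(D_{1/2})$ is extended by zero, and
\[
(\sigma,q)=\begin{cases}
(I,1)&\text{in }\R^N\setminus\Omega,\\
(\sigma_c,q_c)&\text{in }\Omega\setminus D,\\
(\sigma_l,q_l)&\text{in }D\setminus D_{1/2},\\
(\sigma_a,q_a)&\text{in }D_{1/2}.
\end{cases}
\]
The medium $(\sigma_a,q_a)$ to be hidden is only required to be
\emph{regular}: $\sigma_a$ is real, symmetric, bounded and uniformly elliptic,
and $q_a$ is bounded with $\Im q_a\geq0$. Its visibility is measured by the
\emph{scattering amplitude} $A$, defined by
\begin{equation}\label{eq:far}
U(x)-u^i(x)=\frac{e^{i\omega|x|}}{|x|^{(N-1)/2}}
\bigl(A(\hat x)+O(|x|^{-1})\bigr),\qquad \hat x=x/|x|.
\end{equation}

The two layers depend on a parameter $\eps\in(0,1)$. Suppose that $F$ is a
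bi-Lipschitz map of $\R^N$ onto itself which is the identity outside $\Omega$
and equals $x/\eps$ on $D_\eps$. The cloaking layer is
\[
\sigma_c=\frac{DF\,(DF)^T}{|\det DF|}\circ F^{-1},\qquad
q_c=\frac1{|\det DF|}\circ F^{-1},
\]
and the lossy layer is
\begin{equation}\label{eq:layer}
\sigma_l=\eps^{N+r-2}a,\qquad q_l=\eps^Nb,\qquad r>2-N/2.
\end{equation}
Here $a$ is a measurable real symmetric matrix function, $b$ is a measurable
complex function, and for some constant $M\geq1$,
\begin{equation}\label{eq:M}
M^{-1}I\leq a\leq MI,\qquad |b|\leq M,\qquad \Im b\geq M^{-1}
\qquad\text{in }D\setminus D_{1/2}.
\end{equation}

Cloaking by a change of variables goes back to \cite{GLU,Leo,PSS}, and the
regularization used here to \cite{KSVW}. Lossy layers were brought in to make
the cloak independent of its content \cite{KOVW,Ng}. Liu and Sun
\cite{LiuSun} reached the rate $\eps^N$ with a layer of high density. Liu
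\cite{Liu} then treated the family \eqref{eq:layer} and obtained the rate
$\eps^{\min\{N+2r-4,N\}}$, together with an estimate for active contents. His
proof bounds the flux through the lossy layer in $H^{-3/2}$, using $H^2$ test
functions and a special structure of $a$. It then splits the scattered wave
into the solutions of two exterior Neumann problems, estimates these by layer
potential results adapted from \cite{LiuSun}, and closes the argument with an
exterior Neumann-to-Dirichlet map. The survey \cite{LiuUhl} describes the same
route, and \cite{DLU} uses layer potentials to obtain rates for cloaks built
from curves and screens. Li, Liu, Rondi and Uhlmann \cite{LLRU} allow rough
layers and very general geometry, but their compactness argument gives no
rate.

We prove both estimates of \cite{Liu} directly. On the outer boundary of the
lossy layer, the complex energy fluxes of the total and the scattered wave
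differ by terms that contain the incident wave as a factor. The imaginary part
of this difference controls the wave in the layer. Its real part controls the
gradient on both sides of the boundary. Green's formula turns these bounds
into a bound on $A$.

The individual tools are known. The control of the wave by absorption is used
in \cite{KOVW,Ng,Liu}. A Caccioppoli inequality with a cutoff in the lossy
layer appears in \cite{LLRU}. The extension in Lemma~\ref{lem:ext} is a
standard device for perforated domains \cite{CSJP}. Gaining a second factor
$\eps^{N/2}$ from a smooth test function is familiar from the theory of small
inclusions \cite{CV}. Our contribution is to combine them so that no separate
analysis of a small sound-hard obstacle is needed.

Section~2 contains the theorems and their proofs, and Section~3 some comments
on the argument.

\section{Main results}

We first pass to the virtual space. Changing variables in the weak form of
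\eqref{eq:phys} shows that $u=U\circ F\in H^1_{loc}(\R^N)$ solves
\begin{equation}\label{eq:virt}
\begin{cases}
\nabla\cdot(\sigma_\eps\nabla u)+\omega^2q_\eps u=f_\eps
\qquad\text{in }\R^N,\\
(\partial_{|x|}-i\omega)u^s=o(|x|^{-(N-1)/2})
\qquad\text{as }|x|\to\infty,
\end{cases}
\end{equation}
where $u^s=u-u^i$, $f_\eps=\eps^{-N}f(\cdot/\eps)$ and
\[
(\sigma_\eps,q_\eps)=\begin{cases}
(I,1)&\text{in }G:=\R^N\setminus\overline D_\eps,\\
\bigl(\eps^ra(\cdot/\eps),\,b(\cdot/\eps)\bigr)
&\text{in }L:=D_\eps\setminus\overline D_{\eps/2},\\
\bigl(\eps^{2-N}\sigma_a(\cdot/\eps),\,\eps^{-N}q_a(\cdot/\eps)\bigr)
&\text{in }D_{\eps/2}.
\end{cases}
\]
Since $u=U$ outside $\Omega$, both have the scattering amplitude $A$. We begin
with passive contents.

\begin{thm}\label{thm:passive}
There are $\eps_0,C>0$, depending only on $N,D,\omega,R,M$, with the following
property. If $0<\eps<\eps_0$, $r>2-N/2$, $(\sigma_a,q_a)$ is regular and
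$f=0$, then every solution of \eqref{eq:virt} satisfies
\[
|A(\hat x)|\leq C\eps^{\min\{N+2r-4,\,N\}}\|u^i\|_{H^1(B_R)},
\qquad\hat x\in\mathbb S^{N-1}.
\]
\end{thm}

\begin{rem}
This contains \cite[Theorem~2.3]{Liu}. There $\partial D$ is $C^2$ and
$a=\gamma\Pi+g(I-\Pi)$, where $\gamma$ and $g$ are $C^2$ and $\Pi$ projects
onto the normal of $\partial D$. Symmetry and ellipticity of $\sigma$ are
standing assumptions of that paper, so its layers satisfy \eqref{eq:M}.
\end{rem}

It costs little to keep the source in the argument. We therefore assume from
now on that, for some $q_0>0$,
\begin{equation}\label{eq:q0}
\Im q_a\geq q_0\qquad\text{almost everywhere on }\{f\neq0\},
\end{equation}
which is no restriction if $f=0$. We write $\|\cdot\|_X$ for the norm of
$L^2(X)$. The letter $C$ denotes constants that depend only on
$N,D,\omega,R,M$.

Let $\Gamma=\partial D_\eps$, let $n$ be the normal pointing out of $D_\eps$,
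and let $\dn u$ be the weak normal derivative taken from $G$. Integrals over
$\Gamma$ are bilinear duality pairings. By \eqref{eq:virt},
\begin{equation}\label{eq:weak}
\int_\Gamma\phi\,\dn u=\int_{D_\eps}\bigl(\sigma_\eps\nabla u\cdot\nabla\phi
-\omega^2q_\eps u\phi+f_\eps\phi\bigr),\qquad\phi\in H^1(D_\eps).
\end{equation}

\begin{lem}\label{lem:ext}
There is $K=K(D)$ such that every $v\in H^1(G)$ has an extension in
$H^1(\R^N)$ with $\|\nabla v\|_{\R^N}\leq K\|\nabla v\|_G$.
\end{lem}

\begin{proof}
The claim is invariant under dilation, so take $\eps=1$. Fix a ball
$B\supset\overline D$. Since $S=B\setminus\overline D$ is a connected
Lipschitz domain, there is a bounded extension operator
$T:H^1(S)\to H^1(B)$. Let $\mu$ be the mean of $v$ over $S$, and set
$v=\mu+T(v-\mu)$ in $D$. By the Poincar\'e--Wirtinger inequality,
$\|\nabla v\|_D\leq\|T\|\,\|v-\mu\|_{H^1(S)}\leq K'\|\nabla v\|_S$ with
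$K'=K'(D)$.
\end{proof}

Fix $\rho=\min\{R/2,\,1/(8K\omega)\}$, and let $\eps<1$ be so small that
$\overline D_\eps\subset B_{\rho/2}$. We use two smooth cutoffs with values in
$[0,1]$:
\begin{itemize}
\item $\chi=\chi_0(\cdot/\eps)$, where $\chi_0$ is fixed, vanishes on
$\overline D_{1/2}$ and equals $1$ near $\partial D$; thus
$|\nabla\chi|\leq C/\eps$ in $L$;
\item $\eta$, which is fixed, is supported in $B_{2\rho}$ and equals $1$ on
$B_\rho$.
\end{itemize}
Let $z$ be the extension of $\eta u^s|_G$ given by Lemma~\ref{lem:ext}. Then
$z\in H^1_0(B_{2\rho})$ and $z=u^s$ on $\Gamma$. Poincar\'e's inequality
$\|z\|_{\R^N}\leq4\rho\|\nabla z\|_{\R^N}$ and the choice of $\rho$ give
\begin{equation}\label{eq:z}
\omega\|z\|_{\R^N}\leq\tfrac12\|\nabla z\|_G,\qquad
\|z\|_{H^1(D_\eps)}\leq C\|\nabla z\|_G.
\end{equation}
Finally, put
\[
\lambda=\max\{1,\eps^{r/2-1}\},\qquad m=\|u^i\|_{H^1(D_\eps)},\qquad
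s=q_0^{-1/2}\|f\|_{D_{1/2}},
\]
and
\[
E=\|\nabla z\|_G+\eps^{r/2}\|\chi\nabla u\|_L+\lambda\|u\|_L+\lambda m<\infty.
\]
The hypothesis $r>2-N/2$ implies $\lambda^2\leq\eps^{-N/2}$. We first bound
the scattered wave by $E$, and then $E$ by the data.

\begin{lem}\label{lem:green}
If $e$ solves the Helmholtz equation near $\overline D_\eps$, then
\begin{equation}\label{eq:pair}
\Bigl|\int_\Gamma e\,\dn u\Bigr|+\Bigl|\int_\Gamma u^s\,\dn e\Bigr|
+\Bigl|\int_\Gamma u^i\,\dn e\Bigr|\leq C\lambda E\,\|e\|_{H^1(D_\eps)}.
\end{equation}
Moreover,
\begin{equation}\label{eq:AE}
\sup_{\mathbb S^{N-1}}|A|+\sup_{\rho\leq|x|\leq2\rho}|u^s(x)|
\leq C\lambda\eps^{N/2}E.
\end{equation}
\end{lem}

\begin{proof}
Replacing $\phi$ by $\chi^2\phi$ in \eqref{eq:weak} leaves the left side
unchanged and removes the cloaked region from the right side:
\begin{equation}\label{eq:cut}
\int_\Gamma\phi\,\dn u=\int_L\bigl(\chi^2\sigma_\eps\nabla u\cdot\nabla\phi
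+2\chi\phi\,\sigma_\eps\nabla u\cdot\nabla\chi
-\omega^2q_\eps\chi^2u\phi\bigr).
\end{equation}
For $\phi=e$ this is at most
$C(\eps^{r-1}\|\chi\nabla u\|_L+\|u\|_L)\|e\|_{H^1(D_\eps)}$ in modulus. Since
$\eps^{r-1}\leq\lambda\eps^{r/2}$, this bounds the first term of
\eqref{eq:pair}. For the other two, use
\[
\int_\Gamma v\,\dn e=\int_{D_\eps}(\nabla v\cdot\nabla e-\omega^2ve)
\]
with $v=z$ and with $v=u^i$. Both have $H^1(D_\eps)$ norm at most $CE$, by
\eqref{eq:z} and the definition of $E$.

Let $\Phi_x(y)$ be the outgoing fundamental solution of $-\Delta-\omega^2$
with pole $x\in G$, and let $e_{\hat x}(y)=e^{-i\omega\hat x\cdot y}$. Green's
representation formula for radiating solutions and its far-field form (see
\cite[Chapter~2]{CK} and \cite[Chapter~9]{McL}) read
\[
u^s(x)=\int_\Gamma(u\,\dn\Phi_x-\Phi_x\,\dn u),\qquad
A(\hat x)=c_{N,\omega}\int_\Gamma(u\,\dn e_{\hat x}-e_{\hat x}\,\dn u).
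\]
We have written $u$ for $u^s$ in the integrals, because the contribution of
$u^i$ vanishes by Green's identity in $D_\eps$. For $\rho\leq|x|\leq2\rho$,
the functions $\Phi_x$ and $e_{\hat x}$ and their gradients are bounded by $C$
on $B_{\rho/2}$. Their $H^1(D_\eps)$ norms are thus at most $C\eps^{N/2}$, and
\eqref{eq:AE} follows from \eqref{eq:pair}.
\end{proof}

\begin{lem}\label{lem:energy}
There is $\eps_0>0$, depending only on $N,D,\omega,R,M$, such that
$E\leq C(\lambda^3m+\lambda s)$ for $\eps<\eps_0$.
\end{lem}

\begin{proof}
Consider the two fluxes
\[
P=\int_\Gamma\overline u\,\dn u,\qquad
Q=\int_\Gamma\overline{u^s}\,\dn u^s.
\]
Since $u=u^i+u^s$, the estimate \eqref{eq:pair} with $e=\overline{u^i}$ gives
\begin{equation}\label{eq:PQ}
|P-Q|=\Bigl|\int_\Gamma\overline{u^i}\,\dn u
+\int_\Gamma\overline{u^s}\,\dn u^i\Bigr|\leq C\lambda mE.
\end{equation}

\emph{Imaginary parts.} By Green's identity,
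$\Im Q=\Im\int_{\partial B_t}\overline{u^s}\,\partial_{|x|}u^s$ for all large
$t$. Letting $t\to\infty$ and using \eqref{eq:far} and the radiation
condition, we get $\Im Q=\omega\int_{\mathbb S^{N-1}}|A|^2\geq0$. In
$D_{\eps/2}$ we have $\Im q_\eps\geq0$, and $\Im q_\eps\geq q_0\eps^{-N}$
wherever $f_\eps\neq0$. Hence
\[
|f_\eps u|\leq\omega^2\,\Im q_\eps\,|u|^2
+\frac{\eps^N|f_\eps|^2}{4\omega^2q_0}\qquad\text{in }D_{\eps/2},
\]
and the last term has integral $s^2/(4\omega^2)$. So \eqref{eq:weak} with
$\phi=\overline u$ yields
\begin{equation}\label{eq:passive}
-\Im P=\omega^2\int_{D_\eps}\Im q_\eps\,|u|^2
-\Im\int_{D_\eps}f_\eps\overline u
\geq\frac{\omega^2}{M}\|u\|_L^2-\frac{s^2}{4\omega^2}.
\end{equation}
As $-\Im P\leq\Im(Q-P)$, it follows that
\begin{equation}\label{eq:im}
\|u\|_L^2\leq C\bigl(|P-Q|+s^2\bigr).
\end{equation}

\emph{Real parts.} By \eqref{eq:cut} with $\phi=\overline u$ and Young's
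inequality,
\begin{align*}
\Re P&\geq M^{-1}\eps^r\|\chi\nabla u\|_L^2
-C\eps^{r-1}\|\chi\nabla u\|_L\|u\|_L-C\|u\|_L^2\\
&\geq(2M)^{-1}\eps^r\|\chi\nabla u\|_L^2-C\lambda^2\|u\|_L^2.
\end{align*}
Next, test the Helmholtz equation for $u^s$ in $G$ with
$\eta^2\overline{u^s}$, and use the pointwise identity
$\Re\bigl(\nabla u^s\cdot\nabla(\eta^2\overline{u^s})\bigr)
=|\nabla z|^2-|u^s\nabla\eta|^2$. This gives
\[
-\Re Q=\|\nabla z\|_G^2-\omega^2\|z\|_G^2-\|u^s\nabla\eta\|_G^2
\geq\tfrac34\|\nabla z\|_G^2-C\eps^{N/2}E^2,
\]
where we used \eqref{eq:z}, \eqref{eq:AE} and
$\lambda^2\eps^N\leq\eps^{N/2}$. Adding the two inequalities, we obtain
\begin{equation}\label{eq:re}
\|\nabla z\|_G^2+\eps^r\|\chi\nabla u\|_L^2
\leq C\bigl(|P-Q|+\lambda^2\|u\|_L^2+\eps^{N/2}E^2\bigr).
\end{equation}

Now combine \eqref{eq:re}, \eqref{eq:im} and \eqref{eq:PQ}. Since
$\lambda\geq1$ and $\lambda^2m^2\leq\lambda mE$, we find
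\[
E^2\leq C\bigl(\lambda^3mE+\lambda^2s^2+\eps^{N/2}E^2\bigr).
\]
For $C\eps^{N/2}\leq\frac12$ the last term is absorbed on the left, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:passive}]
By the interior estimate for the Helmholtz equation, $|u^i|+|\nabla u^i|\leq
C\|u^i\|_{H^1(B_R)}$ on $B_{R/2}\supset D_\eps$. Hence
$m\leq C\eps^{N/2}\|u^i\|_{H^1(B_R)}$, and Lemmas~\ref{lem:green}
and~\ref{lem:energy} give
\begin{equation}\label{eq:final}
|A(\hat x)|\leq C\bigl(\lambda^4\eps^N\|u^i\|_{H^1(B_R)}
+\lambda^2\eps^{N/2}s\bigr).
\end{equation}
Here $\lambda^4\eps^N=\eps^{\min\{N+2r-4,N\}}$, and $s=0$ when $f=0$.
\end{proof}

The same inequality gives the estimate for active contents,
\cite[Theorem~2.9]{Liu}.

\begin{thm}\label{thm:active}
Let $r>2-N/2$, let $(\sigma_a,q_a)$ be regular, and let $f\in L^2(D_{1/2})$
satisfy \eqref{eq:q0}. With $\eps_0$ and $C$ depending only on
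$N,D,\omega,R,M$, every solution of \eqref{eq:virt} with $0<\eps<\eps_0$
satisfies, for all $\hat x\in\mathbb S^{N-1}$,
\[
|A(\hat x)|\leq C\Bigl(\eps^{\min\{N+2r-4,\,N\}}\|u^i\|_{H^1(B_R)}
+\eps^{\min\{N/2+r-2,\,N/2\}}q_0^{-1/2}\|f\|_{L^2(D_{1/2})}\Bigr).
\]
\end{thm}

\begin{proof}
This is \eqref{eq:final}, since
$\lambda^2\eps^{N/2}=\eps^{\min\{N/2+r-2,N/2\}}$.
\end{proof}

\section{Conclusion and discussion}

Both near-cloaking estimates of \cite{Liu} follow from the flux inequality
\eqref{eq:PQ} and Green's formula. The cloaked content enters only through
\eqref{eq:passive}, which says that it cannot emit more power than
$s^2/(4\omega^2)$. Every other test function vanishes on the cloaked region.
This explains why the constants do not depend on $\sigma_a$ and $q_a$.

The argument also gives slightly more than the original statements. The
coefficients of the lossy layer are never differentiated, so they need only
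be measurable, and the normal to $\partial D$ need not be an eigenvector of
$a$. The boundary of the convex domain $D$ need not be $C^2$. Finally, the
term absorbed in Lemma~\ref{lem:energy} has the coefficient $C\eps^{N/2}$ for
every admissible $r$. The threshold $\eps_0$, like the constant $C$, is
therefore uniform over the whole range $r>2-N/2$, including the negative
values of $r$ that occur when $N\geq5$.

\end{document}
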